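\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ol}{\overline}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\inte}{int}

\title[Rigidity relative to a sequence of points]{Rigidity of nonnegatively curved surfaces\\ relative to a sequence of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a strictly convex $\C^1$ isometric immersion of a surface into $\R^3$, with given orientation and curvature locally bounded away from zero, is determined by its values on any set with an interior limit point, or on any boundary arc. For $\C^2$ immersions the curvature need only be nonnegative, provided that it is positive at the limit point or on the arc, and no straight line crosses the surface. These results strengthen theorems of Ghomi and Spruck, which require $\C^{2,1}$ regularity, data on a curve, and a connected region of positive curvature. We also construct two noncongruent isometric strictly convex $\C^1$ surfaces which coincide on an open set.
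\end{abstract}

\maketitle

\section{Introduction}

A closed convex surface in $\R^3$ is determined by its metric, as Cohn-Vossen \cite{CV} showed for regular surfaces and Pogorelov \cite{P} in general. A piece of such a surface can usually be bent, and one may ask how much of it must be held in place to prevent this. Ghomi and Spruck \cite{GS} proved that any curve segment is enough when the surface is $\C^{2,1}$ and positively curved. We show that a convergent sequence of points is enough, and that for convex surfaces one continuous derivative will do:

\begin{thm}[Main Theorem, Convex Version]\label{thm:main}
Let $f,\tilde f\colon M\to\R^3$ be strictly convex $\C^1$ isometric immersions of a connected $2$-manifold, possibly with boundary, whose inward normals induce the same orientation. Assume that the reciprocal of the smaller principal curvature of $f$ is locally integrable, as it is when the Gauss curvature is locally bounded below by a positive constant. Let $\Gamma\subset M$ be a set which has a limit point in $\inte(M)$, or contains an arc of $\partial M$. If $f=\rho\circ\tilde f$ on $\Gamma$ for a proper rigid motion $\rho$, then $f=\rho\circ\tilde f$ on $M$.
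\end{thm}

Two immersions are \emph{isometric} if they induce the same metric. We call $f$ \emph{strictly convex} if it has a continuous unit normal field $n$, the \emph{inward normal}, such that for each $p\in M$ we have $\langle f(q)-f(p),n(p)\rangle>0$ for all $q\ne p$ near $p$. In $\inte(M)$ such an immersion is locally the graph of a strictly convex function. So its curvatures exist almost everywhere, and our assumptions on them are meant in this sense. Positively curved $\C^2$ immersions satisfy these conditions, with $n$ the direction of the mean curvature vector. Thus Theorem \ref{thm:main} contains \cite[Thm.~1.1]{GS}. In general, however, the metric is only continuous, and the second derivatives of $f$ are measures which may have a singular part.

In Section \ref{sec:nonneg} we treat $\C^2$ surfaces of nonnegative curvature, and show that rigidity can be interrupted only by a straight line which runs across the whole surface (Theorem \ref{thm:nonneg}). In particular the parabolic points may disconnect $M$, which is excluded in \cite[Thm.~5.1]{GS}. In Appendix \ref{app} we show that Theorem \ref{thm:main} is false without its curvature assumption, even if $\Gamma$ is open.

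Rigidity relative to a curve goes back to Jellett and Darboux in the analytic category; see \cite{GS} for the history. Klimentov \cite{K} also proved that regular positively curved isometric surfaces with congruent corresponding arcs are congruent, and Sen$'$kin \cite{Se} discusses convex surfaces with a prescribed boundary strip. For regular surfaces of positive curvature, Vekua \cite{V} represented infinitesimal bendings by generalized analytic functions, whose zeros are isolated. This is the model for our condition on $\Gamma$. The closest result we know in low regularity is due to Lu \cite{Lu}: two convex solutions of a planar Monge--Amp\`ere equation, with measurable density between two positive constants, coincide if they agree on an open set. The arguments in \cite{GS,V,Lu} rest on uniformly elliptic equations, which are not available here.

Our proof starts from the classical observation that $f-\tilde f$ is an infinitesimal bending of the mean surface $(f+\tilde f)/2$, whose convexity was exploited by Pogorelov \cite{P}. This leads to a degenerate Cauchy--Riemann system (Section \ref{sec:mean}). We prove unique continuation for that system with a $\log\log$ estimate, in the manner of Villamor and Manfredi \cite{VM} for mappings of finite distortion (Section \ref{sec:uc}). The estimate may be localized either on the surface or in its Gauss image, and the second choice is what allows the curvature to vanish. A degree count of the type used by Titus and Young \cite{TY} then shows that the zeros of $f-\tilde f$ are isolated (Section \ref{sec:zeros}).

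\begin{note}[Scope of Theorem \ref{thm:main}]
The orientation condition cannot be omitted, as a hemisphere and its reflection show \cite{GS}. A convex surface whose curvature measure lies between two positive multiples of area is automatically $\C^1$ and strictly convex \cite{A}, but need not be $\C^{1,1}$ \cite{W}. We do not treat surfaces with edges or vertices, and we do not know whether it suffices that the curvature be positive almost everywhere.
\end{note}

\section{Beginning of the Proof: The Mean Surface}\label{sec:mean}

Replace $\tilde f$ by $\rho\circ\tilde f$, and let $\Gamma$ be the whole set where $f=\tilde f$. The interior limit points of $\Gamma$ form a closed subset of the connected manifold $\inte(M)$. So Theorem \ref{thm:main} follows from:

\begin{prop}\label{prop:local}
Let $p$ be a limit point of $\Gamma$ in $\inte(M)$, or an interior point of an arc of $\partial M$ contained in $\Gamma$. Then $f=\tilde f$ near $p$.
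\end{prop}

\subsection{Convexity}
For any isometric immersions $f,\tilde f$, with unit normals $n,\tilde n$ inducing the same orientation, there is a continuous map $R\colon M\to\mathrm{SO}(3)$ with $d\tilde f=R\,df$ and $\tilde n=Rn$. Set $X:=(f+\tilde f)/2$ and $\tau:=(f-\tilde f)/2$. Then
\begin{equation}\label{eq:bend}
\langle dX(v),d\tau(v)\rangle=0
\end{equation}
for all tangent vectors $v$. Call a point \emph{admissible} if $I+R$ is invertible there. At such points $dX=\frac12(I+R)df$ is injective, and $N:=2(I+R^T)^{-1}n$ is normal to $X$. Taking squared lengths in $(I+R^T)N=2n$ and $(I+R)N=2\tilde n$ gives
\begin{equation}\label{eq:N}
\langle N,n\rangle=\langle N,\tilde n\rangle=1.
\end{equation}
The next two lemmas use the strict convexity of $f$ and $\tilde f$.

\begin{lem}\label{lem:adm}
Every limit point $p$ of $\Gamma$ is admissible.
\end{lem}

\begin{proof}
A limit of secant directions of $\Gamma$ yields $v\neq0$ with $df_p(v)=d\tilde f_p(v)$. If $p$ is not admissible, then $R(p)$ is the half turn about $df_p(v)$, so $\tilde n(p)=-n(p)$. For $q\in\Gamma\setminus\{p\}$ near $p$, the vector $f(q)-f(p)=\tilde f(q)-\tilde f(p)$ then has positive inner product with both $n(p)$ and $-n(p)$, which is absurd.
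\end{proof}

\begin{lem}\label{lem:convex}
If $q\in\inte(M)$ is admissible, then for all $q'$ near $q$,
$$
\langle X(q')-X(q),N(q)\rangle\geq\tfrac14\langle f(q')-f(q),n(q)\rangle.
$$
\end{lem}

\begin{proof}
We use Liberman's lemma \cite{Li}, \cite[Ch.~II]{P}: if $c$ is a unit speed shortest path on a $\C^1$ convex surface, and a fixed vector $e$ makes an acute angle with the inward normal along $c$, then $\langle c,e\rangle$ is convex. Let $\gamma\colon[0,l]\to M$ be a unit speed shortest path from $q$ to $q'$, and write $N,n$ for the values at $q$. Applying the lemma to three independent vectors shows that $\gamma$ has an initial velocity $v$. By \eqref{eq:N} we may also apply it to $f\circ\gamma$ with $e=N-n/2$, and to $\tilde f\circ\gamma$ with $e=N$. Thus
$$
\langle f(q')-f(q),N-n/2\rangle\geq l\langle df(v),N\rangle,\qquad
\langle\tilde f(q')-\tilde f(q),N\rangle\geq l\langle d\tilde f(v),N\rangle.
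$$
Add these inequalities, and recall that $\langle dX(v),N\rangle=0$.
\end{proof}

Let $p$ be as in Proposition \ref{prop:local}, and choose axes so that $N(p)$ points vertically upward. On a small neighborhood of $p$ we use the horizontal projection $x=(x_1,x_2)$ of $X$ as coordinates. Then $X=(x,F(x))$, where $F$ is $\C^1$ on the closure of a bounded Lipschitz domain $\Omega$. By Lemma \ref{lem:convex}, $F$ is locally strictly convex in $\Omega$. Let $\lambda$ be the smaller eigenvalue of the absolutely continuous part of $D^2F$. At points of second order differentiability, Lemma \ref{lem:convex} bounds $\lambda$ below by a fixed positive multiple of the smaller principal curvature of $f$. Hence
\begin{equation}\label{eq:int}
\int_\Omega\frac{dx}{\lambda}<\infty,\qquad\text{and}\qquad \Delta F(\Omega)<\infty.
\end{equation}
The second bound holds because $\nabla F$ is bounded: integrate the measure $\Delta F$ against cutoffs $\chi_j\uparrow1$ with $\int|\nabla\chi_j|$ bounded. For the same reason the larger principal curvature of $f$ is locally integrable. This justifies the remark about Gauss curvature in Theorem \ref{thm:main}.

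\subsection{The equations}
Write $\tau=(\xi_1,\xi_2,\zeta)$ and $\xi=(\xi_1,\xi_2)$. Subscripts on $F$, $\zeta$, $\omega$ will denote partial derivatives. By \eqref{eq:bend} the matrix $(\partial_j\xi_i+F_i\zeta_j)$ is skew. So there is a continuous function $\omega$, essentially Weingarten's characteristic function of the bending, such that
\begin{equation}\label{eq:xi}
d\xi_1+F_1\,d\zeta=-\omega\,dx_2,\qquad d\xi_2+F_2\,d\zeta=\omega\,dx_1.
\end{equation}
Since $dF_i$ are measures and $\nabla\zeta$ is continuous, mollifying $\zeta$ shows that $d(F_i\,d\zeta)=dF_i\wedge d\zeta$. Hence \eqref{eq:xi} yields
\begin{equation}\label{eq:CR}
d\omega=\zeta_1\,dF_2-\zeta_2\,dF_1.
\end{equation}
In particular $\omega$ is locally of bounded variation. Set $w:=(\zeta,\omega)$. By \eqref{eq:xi}, $d\tau=0$ on any open set where $w=0$. Furthermore
\begin{equation}\label{eq:limit}
w=0\ \text{ at every limit point of }\Gamma,
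\end{equation}
because there $\tau=0$ and $d\tau(v)=0$ for some $v\ne0$, and we may evaluate \eqref{eq:xi} on $v$.

\section{Unique Continuation}\label{sec:uc}

Call a subset of $\R^2$ \emph{thin} if its projections to both axes have measure zero. All squares and rectangles below are closed, with sides parallel to the axes.

\begin{prop}\label{prop:uc}
Let $\Omega\subset\R^2$ be open, $F\in\C^1(\Omega)$ be locally convex, and let $\zeta\in\C^1(\Omega)$, $\omega\in\C^0(\Omega)$ satisfy \eqref{eq:CR}. Set $w=(\zeta,\omega)$. Let $Q$ be a square in an open set $U\subset\R^2$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\phi$ is the identity, \eqref{eq:int} holds, and $w$ is continuous on $U$ when extended by zero to $U\setminus\Omega$;
\item[(b)] $F$ is $\C^2$, and $\phi:=\nabla F$ is a proper map of $\Omega$ onto $U$ with connected fibers.
\end{enumerate}
Then $Z:=Q\cap\phi(\{w=0\})$ is either thin or equal to $Q$.
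\end{prop}

\begin{proof}
We identify $2$-forms with measures. Let $\sigma$ be the cofactor matrix of $D^2F$, which is a positive semidefinite matrix of measures. By \eqref{eq:CR}, $d\eta\wedge d\omega=\sigma(\nabla\eta,\nabla\zeta)$ for any $\C^1$ function $\eta$. In particular
$$
\mu:=d\zeta\wedge d\omega=\sigma(\nabla\zeta,\nabla\zeta)\geq\lambda|\nabla\zeta|^2dx.
$$
Take $\eta:=\chi\circ\phi$, where $\chi\in\C_c^\infty(U)$ is nonnegative and equals $1$ on $Q$. For Borel functions $\psi\ge0$ which vanish outside the support of $\eta$, and each component $\phi_i$ of $\phi$, we claim that
\begin{equation}\label{eq:CS}
\int_\Omega\psi\,\big(|d\phi_i\wedge d\zeta|+|d\phi_i\wedge d\omega|\big)\leq C\Big(\int_\Omega\psi^2d\mu\Big)^{1/2}.
\end{equation}
In case (a), the first term is at most $(\int1/\lambda)^{1/2}(\int\psi^2\lambda|\nabla\zeta|^2)^{1/2}$. The second is controlled by the Cauchy--Schwarz inequality for $\sigma$, whose trace $\Delta F$ has finite mass. In case (b), $D^2F$ is bounded on the support of $\eta$, and $d\phi_i\wedge d\zeta=-\omega_i\,dx$. So both densities are at most $C|\sigma\nabla\zeta|\le C'\sigma(\nabla\zeta,\nabla\zeta)^{1/2}$. This proves \eqref{eq:CS}.

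After scaling $w$, assume that $r:=|w|<1/e$ on the support of $\eta$. For $\epsilon>0$ set
$$
t:=\frac1{\log(1/r)},\qquad g(r):=\frac{(t-\epsilon)_+^2}{t},\qquad\theta:=\frac{\zeta\,d\omega-\omega\,d\zeta}{r^2}.
$$
Then $g$ is $\C^1$, vanishes near $r=0$, and satisfies $rg'=(t^2-\epsilon^2)_+\geq g^2$. The form $\eta^2g\,\theta$ has compact support in $\Omega$. Stokes' theorem gives
$$
E:=\int\eta^2\frac{g^2}{r^2}\,d\mu\leq\int\eta^2\frac{g'}{r}\,d\mu=-2\int\eta g\,d\eta\wedge\theta.
$$
To justify the equality, mollify $w$. Then $w$ and $\nabla\zeta$ converge locally uniformly, while $d\omega$ converges weakly as a measure. By \eqref{eq:CS} with $\psi=\eta g/r$, the right side is at most $CE^{1/2}$. So $E$ is bounded independently of $\epsilon$.

Now let $v_\epsilon:=\int_r^{1/e}g(s)\,ds/s$, which is a $\C^1$ function of $w$, constant near $w=0$. The chain rule for continuous functions of bounded variation, together with \eqref{eq:CS}, gives
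$$
\int_{\phi^{-1}(Q)}|d\phi_i\wedge dv_\epsilon|\leq CE^{1/2}\leq C'.
$$
Let $Q_c$ be the vertical segment of $Q$ with abscissa $c$. Then $\phi^{-1}(Q_c)$ is connected, and
$$
\int\operatorname*{osc}_{\phi^{-1}(Q_c)}v_\epsilon\;dc\leq\int_{\phi^{-1}(Q)}|d\phi_1\wedge dv_\epsilon|\leq C'.
$$
In case (a) this follows by integrating along vertical lines. In case (b) the left side is the area of the image of $\phi^{-1}(Q)$ under the $\C^1$ map $(\phi_1,v_\epsilon)$, so it follows from the area formula.

As $\epsilon\to0$, $v_\epsilon$ tends to $\log\log(1/r)$, which is infinite exactly where $w=0$. By Fatou's lemma, for almost every $c$, either $w$ has no zero on $\phi^{-1}(Q_c)$ or it vanishes identically there. The same holds for horizontal segments. So if $Z$ is not thin, it contains a full segment of $Q$, say a vertical one. Then $Z$ meets every horizontal segment, and therefore contains almost all of them. Since $Z$ is closed, $Z=Q$.
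\end{proof}

\section{Zeros of the Bending Field}\label{sec:zeros}

We now prove Proposition \ref{prop:local}. It is enough to show that $w=0$ near $p$, for then $d\tau=0$ near $p$, while $\tau(p)=0$.

If $p\in\partial M$, then $w$ vanishes on the given arc by \eqref{eq:limit}. So it extends continuously by zero across the arc. Apply Proposition \ref{prop:uc}(a) to a small square $Q$ centered at $p$. Since $Z$ has interior points, $Z=Q$, and we are done.

If $p\in\inte(M)$, let $Q\subset\Omega$ be a square centered at $p$, and suppose that $w\not\equiv0$ on $Q$. Then $Z=Q\cap\{w=0\}$ is thin. Following Vekua \cite{V}, consider the tangential part of $\tau$,
$$
W:=\xi+\zeta\nabla F,
$$
which vanishes on $\Gamma$. We will show that $p$ is an isolated zero of $W$, a contradiction.

First we check that the zeros of $W$ in $\inte(Q)$ form a thin set. Along a segment from $x$ to $x+v$ in $Q$, \eqref{eq:xi} gives
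$$
\langle W(x+v)-W(x),v\rangle=\int\zeta\,d(\partial_vF),
$$
and $\partial_vF$ is strictly increasing. Hence $W$ is injective on any disk where $\zeta\neq0$. So at a nonisolated zero of $W$ we have $\zeta=0$, and thus $\tau=0$. By \eqref{eq:limit}, the limit points of these nonisolated zeros lie in $Z$. Therefore all but countably many zeros of $W$ in $\inte(Q)$ belong to $Z$, as desired.

Next let $Q'\subset\inte(Q)$ be a rectangle with $W\ne0$ on $\partial Q'$. We claim that $\deg(W,Q',0)\geq1$ if $W$ has a zero in $Q'$. Let $F^\delta$ be the mollification of $F$, and $W^\delta:=\xi+\zeta\nabla F^\delta$. If $J$ denotes the rotation by $\pi/2$, then by \eqref{eq:xi}
$$
DW^\delta=\omega J+\zeta D^2F^\delta+(\nabla F^\delta-\nabla F)\otimes\nabla\zeta.
$$
The last term tends to zero uniformly, and $D^2F^\delta$ is bounded in $L^1(Q')$. So
$$
\det DW^\delta=\omega^2+\zeta^2\det D^2F^\delta+o(1)\quad\text{in }L^1(Q').
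$$
Let $\psi\geq0$ be a continuous function with $\int\psi=1$ and $\psi(0)>0$, supported in a sufficiently small disk about $0$. The integral formula for the degree and Fatou's lemma give
$$
\deg(W,Q',0)=\lim_{\delta\to0}\int_{Q'}\psi(W^\delta)\det DW^\delta\,dx\geq\int_{Q'}\psi(W)(\omega^2+\zeta^2\lambda^2)\,dx.
$$
The last integral is positive, because $\lambda>0$ and $w\neq0$ almost everywhere. This proves the claim.

By thinness, some such rectangle $Q'$ contains $p$ in its interior. Given any $k$ zeros of $W$ in $Q'$, we can separate them by horizontal and vertical lines which avoid all zeros in $Q'$. Additivity of the degree gives $k\leq\deg(W,Q',0)$. So $W$ has finitely many zeros in $Q'$, which completes the proof of Theorem \ref{thm:main}.

\section{Nonnegative Curvature}\label{sec:nonneg}

A \emph{crossing line} of $f$ is a curve $\ell\colon(a,b)\to\inte(M)$, mapped by $f$ with unit speed into a straight line, such that neither of its two halves lies in a compact subset of $\inte(M)$.

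\begin{thm}[Main Theorem, Nonnegative Version]\label{thm:nonneg}
Let $f,\tilde f\colon M\to\R^3$ be $\C^2$ isometric immersions of a connected $2$-manifold with curvature $K\geq0$, and suppose that $f=\rho\circ\tilde f$ on a set $\Gamma$, for a proper rigid motion $\rho$. Let $p_0$ be a limit point of $\Gamma$ in $\inte(M)$, or an interior point of an arc of $\partial M$ contained in $\Gamma$. Assume that $K(p_0)>0$, and that the mean curvature vectors induce the same orientation at $p_0$. If $f$ has no crossing lines, then $f=\rho\circ\tilde f$ on $M$.

More generally, if $\Lambda$ is the union of the crossing lines of $f$, then $f=\rho\circ\tilde f$ on the component of $\inte(M)\setminus\Lambda$ whose closure contains $p_0$.
\end{thm}

The two immersions have the same curvature by the $\C^2$ version of Theorema Egregium \cite{HW}. If $f\circ\ell$ is straight, then the second fundamental form satisfies $\II(\ell',\ell')=0$. Since $\II$ is semidefinite, $\II(\ell',\cdot)=0$. So along $\ell$ the tangent plane is constant and $K=0$.

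In \cite[Thm.~5.1]{GS} it is assumed that $M^0:=\{K=0\}$ (i) contains no complete straight line, (ii) is complete, (iii) lies in $\inte(M)$, and (iv) has connected complement. By (ii) and (iii), both halves of a crossing line would have infinite length, contrary to (i). Thus Theorem \ref{thm:nonneg} contains that result, and shows that (iv) is unnecessary. It also applies to every nonnegatively curved surface without line segments, however complicated $M^0$ may be.

Again we assume that $\rho$ is the identity. The proof enlarges convex caps, a device familiar from Sacksteder's work \cite{Sa}.

\subsection{Caps}
We need Pogorelov's theorem \cite[Thm.~2, p.~615]{P} in the following case: a complete connected $\C^2$ surface in $\R^3$ with $K\ge0$, $K\not\equiv0$, is the boundary of a convex set. It has this known consequence (compare \cite[Thm.~1.7]{NN}).

\begin{lem}\label{lem:pog}
Let $S\subset\R^2$ be a bounded domain, and let $v\in\C^2(S)\cap\C^0(\ol S)$ satisfy $v<0$ and $\det D^2v\geq0$ in $S$, and $v=0$ on $\partial S$. Then $S$ and $v$ are convex, and $\det D^2v>0$ somewhere.
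\end{lem}

\begin{proof}
For small $\epsilon>0$, $v-\epsilon|x|^2$ has an interior minimum, where $\det D^2v>0$. The projective map $(x,z)\mapsto-(x,1)/z$ preserves the sign of curvature, and takes the graph of $v$ to a properly embedded surface in the upper half-space. That surface bounds a convex set. Transforming back, $\{(x,z):x\in S,\ v(x)<z<0\}$ is convex.
\end{proof}

Suppose further that $v$ is $\C^2$, with $\det D^2v\ge0$, near $\ol S$. By convexity $\nabla v\neq0$ on $\partial S$, so $v>0$ just outside $\ol S$. Hence we have:

\smallskip\noindent
$(*)$ \emph{For a sufficiently small affine function $L$, the component of $\{v<L\}$ containing a given point of $S$ lies in a prescribed neighborhood of $\ol S$, and Lemma \ref{lem:pog} applies to $v-L$ on it.}
\smallskip

A \emph{cap} is a domain $C$, with compact closure in $\inte(M)$, of the following kind. In some Cartesian coordinates, $f$ maps a neighborhood of $\ol C$ diffeomorphically onto the graph of a function $u$. Further, for some affine function $L$, we have $u<L$ on the projection $S$ of $C$, and $u=L$ on $\partial S$. By Lemma \ref{lem:pog}, $S$ and $u|_S$ are convex, and $K>0$ somewhere in $C$. We identify $C$ with $S$ when convenient.

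\begin{lem}\label{lem:cap}
If $f=\tilde f$ near a point $q$ of a cap $C$, and $K(q)>0$, then $f=\tilde f$ on $C$.
\end{lem}

\begin{proof}
Let $L_0$ be the affine function tangent to $u$ at $q$. Set $L_s:=(1-s)L_0+sL$ and $S_s:=\{x\in S:u<L_s\}$. Since $u>L_0$ on $\ol S\setminus\{q\}$, we have $L>L_0$ on $\ol S$. The caps $S_s$ are the sublevel sets of $(u-L_0)/(L-L_0)$, and they shrink to $q$ as $s\to0$. Let $s\in(0,1]$ be maximal such that $f=\tilde f$ on $S_s$, and suppose that $s<1$. It suffices to show that $f=\tilde f$ near $\ol{S_s}$, as this contradicts maximality.

On $\ol{S_s}$ we have $df=d\tilde f$. So nearby all points are admissible, and $\tilde f$, $X$ are graphs of functions $\tilde u$, $F$ which equal $u$ on $S_s$. By $(*)$, $\tilde u$ is convex near $\ol{S_s}$. Thus the second fundamental forms $\II$, $\tilde\II$ with respect to the upward normals are nonnegative there. In the coordinates given by the graph of $F$, Gauss's formula and \eqref{eq:N} yield
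\begin{equation}\label{eq:gauss}
\langle N,e_3\rangle F_{ij}=\tfrac12(\II_{ij}+\tilde\II_{ij}),\qquad
\tau_{ij}=\sum_k\Gamma_{ij}^k\tau_k+\tfrac12(\II_{ij}n-\tilde\II_{ij}\tilde n),
\end{equation}
where $\Gamma_{ij}^k$ are the common Christoffel symbols. So $D^2F\geq0$. By $(*)$, for $t$ slightly larger than $s$, the component $G$ of $\{F<L_t\}$ containing $\ol{S_s}$ is convex, and all of the above holds near $\ol G$. We show that $\tau=0$ on $G$.

Let $P$ be the open set of $y\in\R^2$ such that $F-\langle y,\cdot\rangle$ attains its minimum over $\ol G$ only in $G$. Let $x\in G$, and let $T$ be the affine function tangent to $F$ at $x$. For $0<a\leq1$, the function $(1-a)(F-T)+a(F-L_t)$ is negative at $x$ and nonnegative on $\partial G$. So $(1-a)\nabla F(x)+a\nabla L_t\in P$. Consequently $P$ is star-shaped, and
$$
P\subset\nabla F(G)\subset\ol P.
$$
The map $\phi=\nabla F$ takes $\Omega:=G\cap\phi^{-1}(P)$ properly onto $P$, with convex fibers. Further $q\in\Omega$, and $\phi$ is a local diffeomorphism at $q$. So $\phi(\Omega\cap\{w=0\})$ has nonempty interior. By Proposition \ref{prop:uc}(b) this interior is closed in $P$, and hence equals $P$. On the open set $\Omega^+:=\Omega\cap\{\det D^2F>0\}$ the fibers of $\phi$ are single points. Therefore $w=0$, and so $d\tau=0$, on $\Omega^+$.

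By Sard's theorem $\phi(\Omega^+)$ is dense in $P$. So for any $x\in G$ there is $x'\in\ol{\Omega^+}$ with $\nabla F(x')=\nabla F(x)$. Then $F$ is affine on the segment $[x,x']$. By the first equation in \eqref{eq:gauss}, $\II(x'-x,\cdot)=\tilde\II(x'-x,\cdot)=0$ along this segment. By the second, $d\tau$ satisfies a homogeneous linear ODE there. Since $d\tau=0$ at $x'$, it vanishes at $x$. Thus $\tau$ is constant on $G$, and so $\tau=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonneg}}
Call a cap \emph{good} if $f=\tilde f$ on it, and let $V$ be the union of the good caps. By Theorem \ref{thm:main}, $f=\tilde f$ near $p_0$. Points with $K>0$ lie in arbitrarily small caps, so the open set $V$ contains all interior points near $p_0$. It remains to show that every $p\in\partial V\cap\inte(M)$ lies on a crossing line.

Choose coordinates in which $f(p)=0$ and the tangent plane at $p$ is horizontal. Write $f=(x,h)$, where $h$ is the height. Let $O\subset\inte(M)$ be the open set where the tangent plane has slope less than $1$. On $O$, $x$ is a local diffeomorphism. Fix a compact neighborhood $B\subset O$ of $p$. Take $p_j\in V$ converging to $p$, and set $x_j:=x(p_j)$.

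\smallskip\noindent\emph{Step 1: Flattening the caps.}
Take a good cap through $p_j$, with data $u,L$ in its own coordinates, and let $T$ be the affine function tangent to $u$ at $p_j$. The smaller caps $\{u<(1-s)T+sL\}$ contain $p_j$. As $s\to0$ their closures approach the set $\{u=T\}$, so their tangent planes converge uniformly to that at $p_j$. Hence for small $s$ they have closure in $O$, and are convex or concave graphs in our fixed coordinates. After passing to a subsequence, and reversing the vertical axis if needed, we may assume that they are convex. From now on all caps refer to these coordinates. Let $O_j$ be an open set with compact closure in $O$ which contains $B$ and the closure of the cap just found.

\smallskip\noindent\emph{Step 2: A maximal cap.}
Among the good caps with $p_j\in C\subset O_j$, there is one which maximizes $L(x_j)$. Indeed the graph of each $L$ is parallel to a tangent plane of its cap, so $|\nabla L|\leq1$, and $L(x_j)$ is bounded. Thus a maximizing sequence has a subsequence which converges to an affine function $L_j$. Let $C_j$ be the component of $\{h<L_j\circ x\}$ in $O$ containing $p_j$. Each compact connected subset of $C_j$ which contains $p_j$ lies in all but finitely many caps of the subsequence. So $C_j\subset O_j$, $f=\tilde f$ on $C_j$, and $x$ is injective on $C_j$. By Lemma \ref{lem:pog}, $f(C_j)$ is the graph of a convex function $u_j$ over a convex domain $S_j$. The inverse of $x|_{C_j}$ is Lipschitz, and so extends to a map of $\ol{S_j}$ onto $\ol{C_j}$. Hence $x$ is injective near $\ol{C_j}$, and $C_j$ is a good cap.

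Let $E_j:=\ol{C_j}\setminus O_j$. We claim that $x_j$ lies in the convex hull of $x(E_j)$. If not, there is an affine function $A$ with $A(x_j)>0$ and $A<0$ on $x(E_j)$. By $(*)$, for small $t>0$ the function $L_j+tA$ cuts off a cap $C'\ni p_j$ close to $\ol{C_j}$. We have $A\circ x>0$ on $C'\setminus C_j$, while the compact set $\ol{C_j}\cap\{A\circ x\geq0\}$ lies in $O_j$. So $C'\subset O_j$ for small $t$. Also $C'$ contains any given point of $C_j$ with $K>0$ once $t$ is small. So $C'$ is good by Lemma \ref{lem:cap}, which contradicts maximality.

\smallskip\noindent\emph{Step 3: Passing to the limit.}
By Step 2, $x_j$ lies in a possibly degenerate triangle with vertices in $x(E_j)$. For large $j$ the segment $[x_j,0]$ lifts to a short path from $p_j$ to $p$. Since $p\notin C_j$ and $S_j$ is convex, $0\notin S_j$. So this segment meets $\partial S_j$, and it meets a side of the triangle at a point $y_j\in\ol{S_j}$. The function $L_j-u_j$ is nonnegative, concave, and $2$-Lipschitz on $\ol{S_j}$, and vanishes on $\partial S_j$. Hence $(L_j-u_j)(y_j)\leq2|x_j|$.

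The side through $y_j$ lifts to a curve in $\ol{C_j}$ whose ends lie outside $B$, and the lift of $y_j$ tends to $p$. So the side extends a fixed distance $r>0$ in both directions from $y_j$. By concavity, at distance $d$ from $y_j$ along the side,
$$
0\leq L_j-u_j\leq2(1+d/r)|x_j|.
$$
Cut off the lifted curves where they first reach $\partial B$ in each direction. A subsequence then converges to a curve through $p$, with both ends on $\partial B$, which $f$ maps to a straight segment.

Finally let $B$ run through an exhaustion of $O$, and pass to a subsequence along which the directions of these segments converge. We obtain a curve through $p$, mapped into a straight line, neither half of which lies in a compact subset of $O$. The tangent plane is horizontal along this curve, so its closure in $\inte(M)$ lies in $O$. Hence it is a crossing line. \qed

\appendix
\section{Strict Convexity Is Not Enough}\label{app}

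Pogorelov's theorem on closed convex surfaces needs no assumption on curvature. Its local analogue does:

\begin{thm}
There are strictly convex $\C^1$ isometric embeddings of an open disk into $\R^3$ which agree on a nonempty open set but are not congruent.
\end{thm}

The construction combines Tychonoff's series for the heat equation \cite{T} with the slow growth of solutions for a string with singular mass, as in Krein's theory \cite{KK}. A partial Legendre transform, which is also the main tool in \cite{Lu}, converts the resulting function into a pair of convex functions.

\subsection{A singular string}
Enumerate the rational subintervals of $[0,1]$. In the $j$th one place a Cantor set with two branches and ratio $2^{-10}$, and let $m_j$ be its natural probability measure. Then $m:=\sum_{j\geq1}2^{-j}m_j$ has full support and no atoms. Define $\C^1$ functions on $[0,1]$ by
$$
\psi_0:=1,\qquad\psi_k(x):=\int_0^x(x-s)\psi_{k-1}(s)\,dm(s).
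$$
Since $\psi_k+\psi_k'\leq2/k!$, the series $Y:=\sum b^k\psi_k$ converges and solves $Y''=bYm$.

Take $b=2^\nu$. Generation $\lceil\nu/4\rceil$ of the first $\nu$ Cantor sets is a union $E$ of at most $\nu2^{\lceil\nu/4\rceil}$ intervals, with $|E|\leq1/b$ and $m([0,1]\setminus E)\leq1/b$. For any constant $a>0$,
$$
d\log(aY+Y')\leq a\,dx+(b/a)\,dm.
$$
Use $a=b$ on $E$ and $a=1$ elsewhere. The right side has total integral at most $4$, and the change of $a$ costs a factor of at most $b$ for each interval of $E$. Hence $Y+Y'\leq\exp(Cb^{1/3})$. Choosing $k^3\leq b\leq2k^3$ gives
$$
0\leq\psi_k,\ \psi_k'\leq C^kk^{-3k}.
$$
Let $g(q):=\epsilon\exp(-q^{-4})$ for $q>0$, and $g(q):=0$ otherwise. By Cauchy's estimates $|g^{(j)}|\leq\epsilon C^jj^{5j/4}$ on $\R$. Therefore
$$
\psi(x,q):=\sum_{k\ge0}(-1)^k\psi_k(x)\,g^{(2k)}(q)
$$
and $\psi_x$ have bounded continuous $q$-derivatives of all orders. Moreover $\psi_{xx}=-\psi_{qq}\,m$, $\psi=0$ for $q\leq0$, and $\psi(0,q)=g(q)$. Fix $\epsilon>0$ so that $|\psi_{qq}|\leq1/2$.

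\subsection{The surfaces}
Put $A:=\psi_1$, so that $A''=m$. On $[0,1]\times[-1,1]$ define
$$
u:=A(x)+\frac{y^2}2,\qquad v:=\max_q\Big(qy-\frac{q^2}2+A(x)-\psi(x,q)\Big).
$$
Then $u$ is strictly convex, and $v$ is convex because $(A-\psi)_{xx}=(1+\psi_{qq})m\geq0$. The maximizer is the $\C^1$ function $q(x,y)$ determined by $y=q+\psi_q$. So $v$ is $\C^1$, with $v_1=A'-\psi_x$ and $v_2=q$. We have $u=v$ for $y\leq0$. But $u\not\equiv v$, for otherwise $q=y$, and $\psi$ would vanish for $|q|<1$.

By the equation for $\psi$, the function $\Theta:=A'\psi_q+\int_0^q\psi_x(x,s)\,ds$ is $\C^1$, with
$$
d\Theta=A'\,d\psi_q+\psi_x\,dq=u_1\,du_2-v_1\,dv_2.
$$
It follows that the right sides of
\begin{align*}
4\,d\xi_1&=-(u_1^2-v_1^2)\,dx-2\Theta\,dy,\\
4\,d\xi_2&=2(\Theta-u_1u_2+v_1v_2)\,dx-(u_2^2-v_2^2)\,dy
\end{align*}
are closed forms. They define $\C^1$ functions $\xi_1,\xi_2$ which vanish for $y\leq0$. Set $F:=(u+v)/2$, $\zeta:=(u-v)/2$, $X:=(x,y,F)$, and $\tau:=(\xi_1,\xi_2,\zeta)$. Then
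$$
e_{ij}:=\tfrac12(\partial_i\xi_j+\partial_j\xi_i)=-\tfrac14(u_iu_j-v_iv_j)=-\tfrac12(F_i\zeta_j+F_j\zeta_i),
$$
which is \eqref{eq:bend}. So for small $t>0$ the maps $f_\pm:=X\pm t\tau$ are isometric $\C^1$ embeddings. They agree for $y\leq0$, but not everywhere. Their common part is not planar, so no isometry of $\R^3$ carries one map to the other.

It remains to check convexity. The identity $\partial_i\partial_j\xi_k=\partial_ie_{jk}+\partial_je_{ik}-\partial_ke_{ij}$, and the product rule for continuous functions of bounded variation, give
$$
D^2\xi_k=-\tfrac12\big(u_kD^2u-v_kD^2v\big).
$$
Thus $CF\pm\xi_k$ and $F\pm\zeta$ are convex for some constant $C$. Let $r_F$ and $r_\tau$ be the remainders in the first order Taylor expansions of $F$ and $\tau$ at a point $p$, evaluated at $p'\ne p$. Then $r_F>0$ and $|r_\tau|\leq C'r_F$. For small $t$, the upward normals $n_\pm$ of $f_\pm$ have vertical component at least $c>0$, independently of $t$. Hence
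$$
\langle f_\pm(p')-f_\pm(p),n_\pm(p)\rangle\geq(c-C't)\,r_F>0
$$
when $t$ is small enough. So $f_\pm$ are strictly convex on the open rectangle. \qed

\end{document}
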